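\documentclass[11pt,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage{mathtools,amssymb,amsthm,microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}

\title[Logarithmic singularities by one contraction]{Logarithmic
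singularities at the Harvey--Lawson cones by one unweighted contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorems of Chen and Lien on the
Harvey--Lawson cones in \(\C^8\) and \(\C^9\). Both cones are Jacobi
nonintegrable, and they are the tangent cones of special Lagrangian germs
with sharp convergence rate \(\lvert\log r\rvert^{-1/2}\), and also
\(\lvert\log r\rvert^{-1}\) in \(\C^9\). We write the law of the Jacobi
amplitude as \(\xi'=-a\xi^k\) and take the bounded function \(a\) as the
unknown. One contraction in an unweighted space, with a
constant-coefficient linear part, then produces all three germs.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\1=(1,\ldots,1)\in\R^m\), let \(\cH=\1^\perp\), and let \(\Sigma_m\)
be the torus \(\cH/(\cH\cap2\pi\Z^m)\). The cone
\[
 C_{HL}^m=\bigl\{r\,m^{-1/2}(e^{\ii y_1},\ldots,e^{\ii y_m}):
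                r\geq0,\ y\in\Sigma_m\bigr\}\subset\C^m
\]
of Harvey and Lawson \cite{HarveyLawson} is special Lagrangian, and its link
is a copy of \(\Sigma_m\). All special Lagrangians in this paper have the
phase of this cone.

Infinitesimal special Legendrian deformations of the link form the kernel of
\[
 \cJ=\tfrac1m(\Delta_{\Sigma_m}-2m),
\]
where \(\Delta_{\Sigma_m}\geq0\) is the Laplacian of the induced metric. For
\(m=8\) and \(m=9\) this kernel contains modes that do not come from
\(SU(m)\); see \cite[Section~3.2]{JoyceII} and \cite[Section~2.1]{CollinsLi}.
Chen and Lien \cite{ChenLien} recently used these modes to prove the two
theorems below. Our purpose is to give a simpler proof of both.

\subsection{Non-integrability of the cones}

The cone is called \emph{Jacobi integrable} \cite[Definition~6.7]{JoyceI} if
each element of \(\ker\cJ\) is tangent to a smooth curve of special
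Legendrian links starting at \(\Sigma_m\). The first theorem was conjectured
by Joyce \cite[Section~3.2]{JoyceII}.

\begin{theorem}[{\cite[Theorem~1.1]{ChenLien}}]\label{thm:nonint}
Neither \(C_{HL}^8\) nor \(C_{HL}^9\) is Jacobi integrable.
\end{theorem}

\subsection{Logarithmic singularities}

The main theorem realizes the obstructions as rates of convergence.

\begin{theorem}[{\cite[Theorem~1.2]{ChenLien}}]\label{thm:slow}
Put \((m_T,q_T)=(9,1)\), \((m_S,q_S)=(9,\frac12)\) and
\((m_F,q_F)=(8,\frac12)\). For each \(\ell\in\{T,S,F\}\) there is an exact
embedded special Lagrangian germ \(L_\ell\subset\C^{m_\ell}\), smooth outside
the origin, whose only tangent cone at the origin is \(C_{HL}^{m_\ell}\) with
multiplicity one. For all small \(r\), the part of \(r^{-1}L_\ell\) over
\(C_{HL}^{m_\ell}\cap\{1/2<|x|<2\}\) is the graph of a normal field
\(\nu_{\ell,r}\), and
\begin{equation}\label{eq:rate}
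 C^{-1}\lvert\log r\rvert^{-q_\ell}\leq\|\nu_{\ell,r}\|_{C^1}
 \leq C\lvert\log r\rvert^{-q_\ell}
\end{equation}
with \(C\) independent of \(r\). No composition of a unitary map and a
dilation takes \(L_T\) to \(L_S\).
\end{theorem}

Logarithmically converging minimal submanifolds go back to Adams and Simon
\cite{AdamsSimon}. Their method, which Carlotto, Chodosh and Rubinstein
adapted to the Yamabe flow \cite{CCR}, perturbs an explicit algebraically
decaying profile. Choi and Hung \cite{ChoiHung} study the asymptotics of
general slowly converging solutions. The proof in \cite{ChenLien} also
perturbs such a profile. It uses H\"older spaces with different weights for
the Jacobi mode and its complement, inverts an ordinary differential operator
with a \(1/\tau\) potential, and estimates the four blocks of the
linearization, one of which remains a nonsmall coupling for \(L_S\).

We do not fix a profile. Let \(\tau=-\log r\), let \(u\) be a Jacobi mode
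obstructed at order \(k\), and let \(h\) be its quadratic correction. We look
for a potential
\begin{equation}\label{eq:intro-ansatz}
 f=\xi u+\xi^2h+\xi^kw,\qquad \xi'=-a\xi^k,\qquad \xi(0)=\eps,
\end{equation}
in which the unknowns \(a(\tau)\) and \(w(\tau,y)\) are merely bounded. After
division by \(\xi^k\), the special Lagrangian equation is a fixed linear
equation for \((a,w)\) with constant coefficients, plus a term whose size and
Lipschitz constant are \(O(\eps)\). The contraction principle solves it with
\(a\) close to a positive constant. Then \(\xi\asymp\tau^{-1/(k-1)}\), which
gives both sides of \eqref{eq:rate}.

The algebra is shortened as well. All three modes have the form
\(-\sin\theta_1-\sin\theta_2-\sin\theta_3\), and one definition gives their
symmetry classes. In these classes \(\cJ\) is nonnegative with kernel
\(\R u\), so we need no description of the full kernel of \(\cJ\). Of the
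radial terms in the equation, only the linear ones are computed.

From \cite{ChenLien} we take the coordinates of Section~\ref{sec:chart} (with
a different normalization), the idea of building modes from configurations of
subsets, the quadratic correction, and the short arguments that turn the
obstruction coefficients into Theorem~\ref{thm:nonint} and the potentials
into germs. All of these are proved again here. The space-time Wiener algebra
of Section~\ref{sec:analysis} is a device of Duchon and Robert
\cite{DuchonRobert}, in the form used by Ambrose \cite{Ambrose}. Solving for
the reduced dynamics together with the correction is in the spirit of the
parameterization method for parabolic fixed points \cite{BFLM}. Apart from
the contraction principle, the only analytic theorem we quote is interior
regularity for \(C^2\) solutions of elliptic equations.

\section*{AI Usage Statement}
This manuscript was written by Claude, an AI model. Its computations were
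done without software and agree with those of \cite{ChenLien} where they
overlap; see Remark~\ref{rem:constants}.

\section{The Phase Equation Near the Cone}\label{sec:chart}

Let \(\Pi\) be the orthogonal projection of \(\R^m\) onto \(\cH\), and let
\(D_j\) be the derivative on \(\Sigma_m\) along the image under \(\Pi\) of the
\(j\)-th basis vector. Write \(f_j=D_jf\), \(f_{jl}=D_jD_lf\),
\(\nabla f=(f_j)\) and \(D^2f=(f_{jl})\). Thus \(\sum_jf_j=0\) and
\((D^2f)\1=0\). The metric of the link is \(1/m\) times that of \(\cH\), so
\[
 \cJ=-\sum_jD_j^2-2,\qquad
 \cJ e^{\ii v\cdot y}=(|v|^2-2)e^{\ii v\cdot y}\quad(v\in\Pi\Z^m).
\]
Integrals and inner products on \(\Sigma_m\) use Haar measure of mass one.

\subsection{Exact Lagrangian graphs}

To a real function \(f(\tau,y)\) with small \(C^1\) norm we associate the map
\(z_f=(z_1,\ldots,z_m)\) given by
\begin{equation}\label{eq:graph}
 z_j=e^{-\tau}\sqrt{\frac{1+2f_j}{m}}\;e^{\ii(y_j+\varphi)},
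 \qquad \varphi=\frac{f_\tau-2f}{m}.
\end{equation}
For \(f=0\) this parametrizes the cone. The formulas \(\tau=-\log|z|\),
\(m\varphi=\arg(z_1\cdots z_m)\) and \(y_j=\arg z_j-\varphi\) give a smooth
left inverse, so \(z_f\) is an embedding. It is exact Lagrangian, because the
Liouville form pulls back to
\[
 \frac12\sum_j|z_j|^2(\mathrm dy_j+\mathrm d\varphi)
 =\frac{e^{-2\tau}}{2m}(2\,\mathrm d_yf+m\,\mathrm d\varphi)
 =\frac1{2m}\,\mathrm d(e^{-2\tau}f_\tau).
\]
Conversely, a Legendrian link that is \(C^1\)-close to \(\Sigma_m\) is a graph
over the coordinate \(y\). On it \(\sum_j|z_j|^2\,\mathrm dy_j=-\mathrm
d\varphi\), so its cone has the form \eqref{eq:graph} with the
\(\tau\)-independent potential \(f=-m\varphi/2\).

\subsection{The phase and its linearization}

Put \(\zeta=(\log z_j)_j\) and \(\Gamma=\operatorname{diag}((1+2f_j)^{-1})\).
Define a complex matrix \(K\) by \(K\1=-\partial_\tau\zeta\) and
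\(Kp=-\ii D_p\zeta\) for \(p\in\cH\), where \(D_p\) is the derivative along
\(p\). Differentiating \eqref{eq:graph} gives
\begin{equation}\label{eq:K}
 K=I-\ii\Gamma D^2f+\1(\nabla\varphi)^{\mathsf T}
   -\tfrac1m(\ii\varphi_\tau\1+\Gamma\nabla f_\tau)\1^{\mathsf T}.
\end{equation}
The form \(\mathrm dz_1\wedge\cdots\wedge\mathrm dz_m\) pulls back to a fixed
constant times \(z_1\cdots z_m\det K\) times the volume form of
\(\R\times\Sigma_m\). Hence \(z_f\) is special Lagrangian with the phase of
the cone if and only if the phase difference
\[
 \cE(f)=m\varphi+\im\log\det K
\]
vanishes. Near zero, \(\cE(f)=E(j^2f)\) for a convergent power series \(E\)
with constant coefficients in the entries of the jet
\(j^2f=(f,f_\tau,f_{\tau\tau},\nabla f,\nabla f_\tau,D^2f)\), and \(E(0)=0\).
Taking the trace in \eqref{eq:K} shows that its linear part is
\(m\varphi-\varphi_\tau-\sum_jf_{jj}\). This is the elliptic operator
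\begin{equation}\label{eq:linear}
 \cL f=\tfrac1m(-f_{\tau\tau}+cf_\tau)+\cJ f,\qquad c=m+2.
\end{equation}

A permutation of the coordinates conjugates \(K\) by a permutation matrix.
Replacing \(f(\tau,y)\) by \(-f(\tau,-y)\) replaces \(\varphi\) and \(K\) by
\(-\varphi(\tau,-y)\) and \(\overline{K(\tau,-y)}\). So \(\cE\) preserves
oddness in \(y\) and invariance under any given permutation.

\subsection{The static expansion}

Write \(\cF(f)\) for \(\cE(f)\) when \(f\) does not depend on \(\tau\). In that
case \(K\) and \(I-\ii\Gamma D^2f\) both fix \(\1\) and agree on
\(\C^m/\C\1\), so their determinants are equal. Expanding the logarithm, we
get
\begin{align*}
 \cF(f)&=-2f-\tr(\Gamma D^2f)+\tfrac13\tr\bigl((\Gamma D^2f)^3\bigr)-\cdots\\
       &=\cJ f+\cF_2(f,f)+\cF_3(f)+O(|j^2f|^4),
\end{align*}
where
\[
 \cF_2(f,g)=\sum_jD_j(f_jg_j),\qquad
 \cF_3(f)=-\tfrac43\sum_jD_j(f_j^3)+\tfrac13\tr\bigl((D^2f)^3\bigr).
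\]
Integration by parts shows that \(\langle f,\cF_2(g,h)\rangle
=-\int\sum_jf_jg_jh_j\) is symmetric in \(f,g,h\).

\section{Obstructions on the Link}\label{sec:link}

\subsection{Cyclic configurations}

Let \((m,n)\) be \((8,4)\) or \((9,3)\), so that \(n(m-n)=2m\). A
\emph{configuration} is the orbit \(A_1,\ldots,A_N\) of an \(n\)-element
subset of \(\{1,\ldots,m\}\) under a permutation \(\sigma\). Let \(v_i\) be the
image under \(\Pi\) of the indicator vector of \(A_i\), and put
\(\theta_i=v_i\cdot y\). Then \(v_i\cdot v_l=|A_i\cap A_l|-n^2/m\), and
\(|v_i|^2=2\). We use the following three configurations, all with \(N=3\).
The last two columns are computed in Lemma~\ref{lem:static}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c|c|c|c|c}
 \ell&m&\sigma&A_1,\ A_2,\ A_3&v_i\cdot v_l\ (i\ne l)&k&\kappa\\ \hline
 T&9&(123)(456)(789)&147,\ 258,\ 369&-1&2&2/3\\
 S&9&(123)(456)&147,\ 257,\ 367&0&3&8/27\\
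 F&8&(123)(456)&1247,\ 2357,\ 1367&0&3&1/2
\end{array}
\]
Up to relabelling, \(T\) is the triadic configuration of \cite{ChenLien},
while \(S\) and \(F\) are three-member subfamilies of the sunflower and Fano
configurations there. We call \(S\) and \(F\) \emph{orthogonal}.

The entries of \(v_i\) are \(1-n/m\) and \(-n/m\), the roots of
\(t^2=\alpha t+2/m\), where \(\alpha=1-2n/m\). Thus \(\alpha=0\) for \(m=8\)
and \(\alpha=1/3\) for \(m=9\). Since the entries of each \(v_i\) sum to zero,
\begin{equation}\label{eq:moments}
 \sum_j(v_i)_j(v_l)_j^2=\alpha\,v_i\cdot v_l,\qquad
 \sum_j(v_i)_j^2(v_l)_j^2=\alpha^2\,v_i\cdot v_l+\frac4m
\end{equation}
for all \(i,l\). In every case set
\[
 u=-\sum_i\sin\theta_i,\qquad h=\frac\alpha3\sum_i\sin2\theta_i,
 \qquad\text{so that}\quad \cJ u=0,\quad\cJ h=6h.
\]

Let \(\Lambda\) be the lattice generated by the \(v_i\). Call a real function
\emph{admissible} if it is odd in \(y\), is invariant under \(\sigma\), and has
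all its frequencies in \(\Lambda\). For an orthogonal configuration,
\(|\sum_in_iv_i|^2=2\sum_in_i^2\). For \(T\) we have \(v_1+v_2+v_3=0\) and
\(|n_1v_1+n_2v_2|^2=2(n_1^2-n_1n_2+n_2^2)\). In both cases every element of
\(\Lambda\) other than \(0\) and the \(\pm v_i\) has \(|v|^2\geq4\). By the two
symmetries, an admissible function therefore has a Fourier expansion
\begin{equation}\label{eq:split}
 g=\gamma u+\sum_{v\in\Lambda,\ |v|^2\geq4}g_ve^{\ii v\cdot y},
 \qquad \gamma=\langle g,u\rangle/\langle u,u\rangle.
\end{equation}

\subsection{The obstruction coefficients}

\begin{lemma}\label{lem:static}
For each configuration in the table there is an admissible trigonometric
polynomial \(G\) such that, as the constant \(\xi\) tends to zero,
\[
 \cF(\xi u+\xi^2h)=\xi^kG+O(\xi^{k+1}),\qquad
 \langle G,u\rangle=\kappa\langle u,u\rangle.
\]
\end{lemma}

\begin{proof}
Each Taylor coefficient in \(\xi\) is a trigonometric polynomial in the
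\(\theta_i\), and it is admissible by the symmetries of \(\cE\). The
coefficient of \(\xi\) is \(\cJ u=0\). By \eqref{eq:moments},
\[
 \cF_2(u,u)=2\sum_ju_ju_{jj}
 =-2\alpha\sum_{i,l}(v_i\cdot v_l)\cos\theta_i\sin\theta_l.
\]
The terms with \(i=l\) add up to \(-6h\). So the coefficient of \(\xi^2\) is
\begin{equation}\label{eq:second}
 \cJ h+\cF_2(u,u)=-2\alpha\sum_{i<l}(v_i\cdot v_l)\sin(\theta_i+\theta_l).
\end{equation}
For \(T\) this equals \(\frac23u\), because \(\theta_1+\theta_2+\theta_3=0\).

For an orthogonal configuration \eqref{eq:second} vanishes, so \(k=3\) and
\(G=2\cF_2(u,h)+\cF_3(u)\). The angles \(\theta_i\) are independent and
uniformly distributed, and \(\langle u,u\rangle=N/2\). The pairing of \(G\)
with \(u\) has three parts. By symmetry of the trilinear form,
\[
 2\langle u,\cF_2(u,h)\rangle=2\langle h,\cF_2(u,u)\rangle
 =-12\langle h,h\rangle=-\tfrac23\alpha^2N.
\]
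The matrix \(D^2u=\sum_i\sin\theta_i\,v_iv_i^{\mathsf T}\) has the eigenvalues
\(2\sin\theta_i\) on the span of the \(v_i\) and vanishes on its orthogonal
complement, so
\[
 \tfrac13\bigl\langle u,\tr\bigl((D^2u)^3\bigr)\bigr\rangle
 =-\tfrac83\sum_i\int\sin^4\theta_i=-N.
\]
Finally \(u_j=-\sum_i(v_i)_j\cos\theta_i\), and integration by parts and
\eqref{eq:moments} turn the remaining part into
\[
 \frac43\sum_j\int u_j^4
 =\frac12\sum_{i,j}(v_i)_j^4+\sum_{i\ne l}\sum_j(v_i)_j^2(v_l)_j^2
 =N\Bigl(\alpha^2+\frac2m\Bigr)+\frac{4N(N-1)}m.
\]
Adding the three parts and dividing by \(N/2\), we obtain
\begin{equation}\label{eq:kappa}
 \kappa=\frac23\alpha^2+\frac{8N-4}{m}-2.
\end{equation}
For \(N=3\) this is \(1/2\) when \(m=8\) and \(8/27\) when \(m=9\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonint}]
Suppose that \(u\) is tangent to a smooth curve of special Legendrian links.
Their potentials \(tu+t^2g_2+t^3g_3+O(t^4)\), on which we impose no symmetry,
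are zeros of \(\cF\). Hence
\[
 \cJ g_2+\cF_2(u,u)=0,\qquad \cJ g_3+2\cF_2(u,g_2)+\cF_3(u)=0.
\]
The range of \(\cJ\) is orthogonal to \(u\). For \(m=9\) take the configuration
\(T\). The first equation gives
\(0=\langle u,\cF_2(u,u)\rangle=\langle u,G\rangle\). For \(m=8\) take \(F\).
Then \(\alpha=0\), so \(h=0\), \(\cF_2(u,u)=0\) and \(G=\cF_3(u)\). Since
\(\langle u,\cF_2(u,g_2)\rangle=\langle g_2,\cF_2(u,u)\rangle=0\), the second
equation gives \(\langle u,G\rangle=0\). Both conclusions contradict
\(\kappa\ne0\).
\end{proof}

\section{Unweighted Inversion and Solvability}\label{sec:analysis}

Fix one of the configurations, and put \(q=1/(k-1)\) and \(a_0=m\kappa/c>0\).
From now on functions are defined for \(\tau\geq0\).

\subsection{A constant-coefficient right inverse}

Let \(\cA\) be the space of functions
\(g=\sum_{v\in\Lambda}g_v(\tau)e^{\ii v\cdot y}\) with continuous coefficients
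and
\[
 \|g\|=\sum_{v\in\Lambda}\sup_{\tau\geq0}|g_v(\tau)|<\infty.
\]
Multiplication convolves the coefficients, so \(\cA\) is a commutative Banach
algebra. Its norm dominates the supremum norm, and the two agree on functions
of \(\tau\) alone. Let \(Y\subset\cA\) be the closed real subspace of
admissible functions. Let \(X\) consist of the pairs \(x=(a,w)\), where
\(a(\tau)\) is real and \(C^1\), \(w\in Y\) is \(C^2\), and \(a\), \(a'\) and all
entries of \(j^2w\) lie in \(\cA\). The sum of their norms makes \(X\) a Banach
space. Define \(\cT:X\to Y\) by
\[
 \cT(a,w)=\tfrac1m(a'-ca)u+\cL w.
\]

\begin{lemma}\label{lem:inverse}
The operator \(\cT\) has a bounded linear right inverse \(\cS:Y\to X\) such
that the first component of \(\cS(-G)\) is the constant \(a_0\).
\end{lemma}

\begin{proof}
For \(\mu>0\) the operators
\[
 I_\mu^+\psi(\tau)=\int_\tau^\infty e^{-\mu(s-\tau)}\psi(s)\dd s,\qquad
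 I_\mu^-\psi(\tau)=\int_0^\tau e^{-\mu(\tau-s)}\psi(s)\dd s
\]
are right inverses of \(\mu-\partial_\tau\) and \(\mu+\partial_\tau\). Both have
norm at most \(1/\mu\) on bounded continuous functions.

Expand \(g\in Y\) as in \eqref{eq:split} and set \(a=-mI_c^+\gamma\). Then
\(a'-ca=m\gamma\) and \(\|a\|+\|a'\|\leq C\|g\|\). For \(g=-G\) we have
\(\gamma=-\kappa\), so \(a=a_0\).

On a frequency with \(|v|^2\geq4\), put \(\lambda=m(|v|^2-2)\geq m|v|^2/2\).
There \(m\cL\) acts as
\[
 -\partial_\tau^2+c\partial_\tau+\lambda
 =(\mu_+-\partial_\tau)(\mu_-+\partial_\tau),\qquad
 \mu_\pm=\sqrt{\lambda+c^2/4}\pm c/2>0.
\]
Set \(w_v=mI^-_{\mu_-}I^+_{\mu_+}g_v\). We have \(\mu_+\mu_-=\lambda\),
\(\mu_+\geq\sqrt\lambda\), and
\[
 w_v'=mI^+_{\mu_+}g_v-\mu_-w_v,\qquad w_v''=cw_v'+\lambda w_v-mg_v.
\]
It follows that
\[
 \lambda\|w_v\|\leq m\|g_v\|,\qquad
 \sqrt\lambda\,\|w_v'\|\leq2m\|g_v\|,\qquad \|w_v''\|\leq C\|g_v\|.
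\]
Summing over \(v\) bounds every entry of the jet of
\(w=\sum_{|v|^2\geq4}w_ve^{\ii v\cdot y}\) by \(C\|g\|\). The operator
\(g_v\mapsto w_v\) is real and depends only on \(|v|\), so \(w\) is admissible.
Put \(\cS g=(a,w)\).
\end{proof}

\subsection{The rescaled equation}

Let \(\mathcal B\subset X\) be the closed ball with center \(x_0=\cS(-G)\) and
radius \(a_0/2\). Every \(x=(a,w)\in\mathcal B\) has \(a_0/2\leq a\leq3a_0/2\).
For \(\eps>0\) define
\begin{equation}\label{eq:ansatz}
 \xi=\xi_a=\Bigl(\eps^{1-k}+(k-1)\int_0^\tau a(s)\dd s\Bigr)^{-q},\qquad
 f=\xi u+\xi^2h+\xi^kw.
\end{equation}
Then \(\xi'=-a\xi^k\) and \(0<\xi\leq\eps\), and \(f\) is an admissible \(C^2\)
function.

\begin{lemma}\label{lem:rescaled}
For all small \(\eps\) there is a map \(\cN:\mathcal B\to Y\) such that
\begin{equation}\label{eq:rescaled}
 \xi^{-k}\cE(f)=G+\cT x+\cN(x).
\end{equation}
With \(C\) independent of \(\eps\), it satisfies \(\|\cN(x)\|\leq C\eps\) and
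\(\|\cN(x)-\cN(\tilde x)\|\leq C\eps\|x-\tilde x\|\) on \(\mathcal B\).
\end{lemma}

\begin{proof}
Let \(\eta=(a,a',j^2u,j^2h,j^2w)\). Because \(\xi'=-a\xi^k\), each entry of
\(j^2f\) is a fixed polynomial in \((\xi,\eta)\) that is divisible by \(\xi\).
Modulo \(\xi^{k+1}\) we have \(\xi''\equiv-a'\xi^k\), while the first two
\(\tau\)-derivatives of \(\xi^2\) and \(\xi^k\) vanish, since \(2k-1\geq k+1\).
Therefore
\begin{equation}\label{eq:jet}
 j^2f\equiv J_0+\xi^kJ_1\pmod{\xi^{k+1}},\qquad J_0=\xi\,j^2u+\xi^2j^2h,
\end{equation}
where \(J_1\) is \(j^2w\) with \(-au\), \(-a'u\) and \(-a\nabla u\) added to the
entries \(w_\tau\), \(w_{\tau\tau}\) and \(\nabla w_\tau\). As \(J_0\) is
divisible by \(\xi\), the power series \(E\) satisfies
\[
 E(j^2f)\equiv E(J_0)+\xi^kDE(0)J_1\pmod{\xi^{k+1}}.
\]
Lemma~\ref{lem:static} gives \(E(J_0)\equiv\xi^kG\), and \eqref{eq:linear}
gives \(DE(0)J_1=\cT x\). So \eqref{eq:rescaled} holds with
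\(\cN(x)=\xi R(\xi,\eta)\), where \(\xi^{k+1}R\) is the part of degree greater
than \(k\) in \(\xi\) of the series \(E(j^2f)\) in the variables \((\xi,\eta)\).
The other three terms of \eqref{eq:rescaled} are real, odd and
\(\sigma\)-invariant, hence so is \(\cN(x)\).

Choose \(M\) to bound the entries of \(\eta\) in \(\cA\) for all
\(x\in\mathcal B\). Since \(\xi\) divides \(j^2f\), the series \(R\) converges
absolutely on the polydisc where \(|\xi|\leq2\eps_0\) and the entries of
\(\eta\) have modulus at most \(2M\), for some \(\eps_0>0\). Termwise estimation
in the Banach algebra \(\cA\) shows that \(R\) is a bounded Lipschitz
\(\cA\)-valued map on the set where \(\|\xi\|\leq\eps_0\) and the entries of
\(\eta\) have norm at most \(M\). Thus \(\cN(x)\in Y\) and
\(\|\cN(x)\|\leq C\eps\) for \(\eps\leq\eps_0\).

It remains to control the dependence of \(\xi_a\) on \(a\). By
\eqref{eq:ansatz}, \(\tau\xi_a^{k-1}\leq2/a_0\) on \(\mathcal B\). The
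derivative of \(\xi_a(\tau)\) with respect to \(a\) in a direction \(b\) is
\(-\xi_a^k\int_0^\tau b\), and its modulus is at most
\(\xi_a\cdot\tau\xi_a^{k-1}\|b\|\). Since \(\mathcal B\) is convex,
\[
 \|\xi_a-\xi_{\tilde a}\|\leq\frac{2\eps}{a_0}\|a-\tilde a\|.
\]
Together with \(\|\xi_a\|\leq\eps\), this gives the Lipschitz bound for
\(\cN=\xi R\).
\end{proof}

\subsection{Solvability}

\begin{proposition}\label{prop:solution}
For all small \(\eps\) there is \(x\in\mathcal B\) for which the function \(f\)
in \eqref{eq:ansatz} solves \(\cE(f)=0\). It is smooth for \(\tau>0\) and has
\(C^2\) norm \(O(\eps)\). As \(\tau\to\infty\),
\begin{equation}\label{eq:profile}
 \xi(\tau)\asymp\tau^{-q},\qquad
 \|f(\tau+\cdot\,,\cdot)-\xi(\tau)u\|_{C^2([-1,1]\times\Sigma_m)}
 =O(\xi(\tau)^2).
\end{equation}
\end{proposition}

\begin{proof}
By Lemmas~\ref{lem:inverse} and~\ref{lem:rescaled}, for small \(\eps\) the map
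\(x\mapsto x_0-\cS\cN(x)\) is a contraction of \(\mathcal B\) into itself. Its
fixed point satisfies \(\cT x=-G-\cN(x)\), so \(\cE(f)=0\).

By \eqref{eq:jet}, \(j^2f=\xi\,j^2u+O(\xi^2)\) pointwise. In particular
\(j^2f=O(\eps)\), so the equation is elliptic at \(f\). A \(C^2\) solution of a
smooth second-order equation that is elliptic at that solution is smooth in
the interior \cite[Lemma~17.16]{GilbargTrudinger}.

The first relation in \eqref{eq:profile} follows from \eqref{eq:ansatz} and
\(a_0/2\leq a\leq3a_0/2\). It gives \(\xi(\tau+s)=\xi(\tau)+O(\xi(\tau)^2)\) for
\(|s|\leq1\), because \(\xi'=-a\xi^k\). The second relation follows.
\end{proof}

\section{Proof of the Main Theorem}\label{sec:geometry}

\begin{proof}[Proof of Theorem~\ref{thm:slow}]
Take the configuration \(\ell\), for which \(q=q_\ell\), and let \(f\) be given
by Proposition~\ref{prop:solution}. Put
\(L_\ell=z_f((0,\infty)\times\Sigma_m)\cup\{0\}\). By Section~\ref{sec:chart},
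this is a closed subset of the open unit ball, and outside the origin it is a
smooth embedded exact special Lagrangian.

For \(r=e^{-\tau}\), the part of \(r^{-1}L_\ell\) in \(e^{-1}\leq|z|\leq e\) is
parametrized by \(Z_r=z_{f(\tau+\cdot,\cdot)}\) on \([-1,1]\times\Sigma_m\). The
right side of \eqref{eq:graph} is a smooth function of the first jet of the
potential, so \eqref{eq:profile} gives
\begin{equation}\label{eq:expansion}
 Z_r=z_0+\xi(\tau)V+O_{C^1}(\xi(\tau)^2),\qquad
 V_j=\Bigl(u_j-\frac{2\ii}{m}u\Bigr)(z_0)_j.
\end{equation}
The tangent space of the cone is spanned by \(z_0\) and the vectors
\((\ii p_j(z_0)_j)_j\) with \(p\in\cH\). Since \(\sum_ju_j=\sum_jp_j=0\) and the
\(|(z_0)_j|\) are equal, \(V\) is normal to the cone. It is smooth, homogeneous
of degree one, and not identically zero.

Let \(\pi\) be the nearest-point projection onto the cone, which is smooth
near this annulus. For small \(r\) we have \(\pi(z_0+\xi(\tau)V)=z_0\), so
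\(\pi\circ Z_r=z_0+O_{C^1}(\xi(\tau)^2)\). Thus \(\pi\circ Z_r\) is a
diffeomorphism onto a region of the cone containing \(\{1/2\leq|x|\leq2\}\).
Reparametrizing by it exhibits \(r^{-1}L_\ell\) as the graph of a normal field
\begin{equation}\label{eq:normal}
 \nu_{\ell,r}=\xi(\tau)V+O_{C^1}(\xi(\tau)^2).
\end{equation}
Since \(\xi(\tau)\asymp\lvert\log r\rvert^{-q_\ell}\), this proves
\eqref{eq:rate}.

Applying \eqref{eq:expansion} on dyadic annuli shows that \(L_\ell\) has area
\(O(r^m)\) in \(B_r\), and that its slice by \(\partial B_r\) has area
\(O(r^{m-1})\). So \(L_\ell\) defines a calibrated integral current with no
boundary at the origin, and its rescalings have mass \(O(\delta^m)\) in
\(B_\delta\), uniformly in the scale. They converge to the cone in \(C^1\), with
one sheet, on each compact annulus. Hence \(r^{-1}L_\ell\to C_{HL}^m\) with
multiplicity one as \(r\to0\), and there is no other tangent cone.

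Finally, suppose that \(L_S=\rho UL_T\) as germs, with \(U\) unitary and
\(\rho>0\). Then \(U\) preserves the tangent cone \(C_{HL}^9\), so
\(\|\nu_{S,r}\|_{C^1}=\|\nu_{T,r/\rho}\|_{C^1}\) for small \(r\). This
contradicts \eqref{eq:rate}, because \(q_S\ne q_T\).
\end{proof}

\begin{remark}\label{rem:constants}
The construction also determines the leading term. At the fixed point,
\(a=a_0+mI_c^+\gamma\), where \(\gamma=O(\xi)\) is the coefficient of \(u\) in
\(\cN(x)=\xi R\). Since \(\xi\) decreases, \(a=a_0+O(\xi)\). Substituting this
in \eqref{eq:ansatz} and using \eqref{eq:profile} and \eqref{eq:normal}, we get
\[
 f=A\tau^{-q}u+O_{C^2}(\tau^{-q-1/2}),\qquad
 \tau^q\nu_{\ell,r}\to AV\ \text{ in }C^1,\qquad A=\bigl((k-1)a_0\bigr)^{-q}.
\]
The argument applies unchanged to every orthogonal configuration for which
\eqref{eq:kappa} is positive, that is, whenever \(N\geq3\). This includes the
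full sunflower (\(N=4\), \(\kappa=32/27\)) and the full Fano configuration
(\(N=7\), \(\kappa=9/2\)) of \cite{ChenLien}, which are orbits of permutations
of orders four and seven. The potential used there is \(2f/m\), and the two
cubic modes there are translates of \(N^{-1/2}u\). In that normalization \(A\)
becomes \(11/27\), \(\sqrt{33}/18\) and \(\sqrt{35}/24\) for the triadic,
sunflower and Fano configurations. These are the coefficients in
\cite[Theorem~6.1]{ChenLien}.
\end{remark}

\end{document}
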